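\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\sE}{\mathsf E}
\newcommand{\Rm}{\mathbb R}
\newcommand{\sk}{{\rm k}}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cum}{\operatorname{cum}}

\title{A short proof of complex Gaussianity for random wave processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bal and Nair proved that, in the diffusive weak-coupling regime, the solution of the It\^o-Schr\"odinger equation converges to a circular complex Gaussian field, jointly in axial and lateral position, frequency and angle of incidence. We give a short self-contained proof. The Wiener chaos kernel of the wavefield is explicit and has a quadratic phase. Plancherel's identity, applied to a single mixed term of this phase, shows that only the covariance survives among the cumulants. The gradient of the same phase gives the limiting covariance and the increment bounds needed for tightness. The hypotheses on the medium and on the separation of scales are weaker than in the original theorem.
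\end{abstract}

\section{Introduction}\label{sec:intro}

A beam of frequency $\omega$ that travels along the $z$ axis through a random medium is commonly described by the It\^o-Schr\"odinger equation
\begin{equation}\label{eq:original}
 \dd u=\frac{i}{2\omega}\Delta_xu\,\dd z-\frac{\omega^2R(0)}{8}u\,\dd z+\frac{i\omega}{2}u\,\dd B,\qquad (z,x)\in[0,\infty)\times\Rm^d,\quad d\geq1.
\end{equation}
The medium enters through a centered real Gaussian field $B$ with $\E B(z,x)B(z',x')=(z\wedge z')R(x-x')$, and the last term is an It\^o differential. Solutions were constructed in \cite{DP}. The passage from the wave equation to \eqref{eq:original} is carried out in \cite{BCF,GS09}.

Far from the source, the beam is expected to form a speckle pattern, that is, to be locally a circular complex Gaussian field. Bal and Nair \cite{BN25} proved this jointly in position, frequency and angle of incidence. The purpose of this paper is to reach their theorem by a shorter route.

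We work in their scaling, in which $z$ is replaced by $\eta z/\eps$ and $R$ by $\eps\eta^{-3}R$, and the source is broad and tilted. Thus $u^\eps(z,x;\omega,\sk)$ solves
\begin{equation}\label{eq:IS}
 \dd u^\eps=\frac{i\eta}{2\eps\omega}\Delta_xu^\eps\,\dd z-\frac{\omega^2R(0)}{8\eta^2}u^\eps\,\dd z+\frac{i\omega}{2\eta}u^\eps\,\dd B,
 \qquad u^\eps(0,x)=u_0(\eps x)e^{i\sk\cdot x},
\end{equation}
where $u_0\in\mathcal S(\Rm^d)$ and the same $B$ is used for all $(\omega,\sk)$. We require $\eta=\eta(\eps)\to0$ and $\eta^2|\log\eps|\to\infty$ as $\eps\to0$. This includes the choice $\eta=(\log|\log\eps|)^{-1}$ of \cite{BN25}, and it implies that
\begin{equation}\label{eq:sep}
 \eps^{c}\,\eta^{-C}e^{C/\eta^2}\to0\qquad\text{for all }c,C>0.
\end{equation}
Fix $z_0>0$, $\omega_0\neq0$ and $r,\sk_0\in\Rm^d$. For $\theta=(h,x,\Omega,\kappa)\in\Rm\times\Rm^d\times\Rm\times\Rm^d$, the field to be studied is
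\begin{equation}\label{eq:field}
 \upsilon^\eps(\theta)=u^\eps\Big(z,\frac r\eps+\eta x;\omega,\sk_0+\eps\kappa\Big),\qquad z=z_0+\eps\eta h,\quad\omega=\omega_0+\eps\eta\Omega.
\end{equation}

In the kinetic regime $\eta=1$, Garnier and S{\o}lna verified the Gaussian rule for fourth moments \cite{GS14,GS16}, and they considered frequency shifts in \cite{GS23}. Gaussian limits for the phase compensated Fourier transform of the field were obtained by diagrams in \cite{BKR} and by a martingale argument in \cite{GK}. Moments of all orders in physical variables were controlled in \cite{BN24}, at one frequency and one depth; see \cite{BNpar} for a medium that is not white in $z$. The proof in \cite{BN25} builds on \cite{BN24}. It compares moments at different depths, decomposes the solution operator of the moment equations, bounds the remainder by two different oscillatory estimates, and proves tightness by a separate argument in each of the four variables.

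\medskip

We start instead from the Wiener chaos expansion of $\upsilon^\eps(\theta)$, whose kernel is explicit for all $\theta$ at once. A joint cumulant is then a sum over connected graphs. A connected graph on three or more vertices has a vertex with two neighbors. The momenta $k,k'$ exchanged with these neighbors are coupled only through a factor $e^{i\lambda k\cdot k'}$, with $\lambda$ of order $\eta/\eps$, so the integral is small by Plancherel's identity. This is the only oscillatory estimate in the paper. As noted in \cite{GK}, in a diffusive limit the variance moves to chaoses of ever higher order, so one cannot pass to the limit term by term. We sum all orders by reading the squared amplitude of the kernel as a Poisson law.

Several ideas are borrowed. The identification of the negligible interactions, the use of a power of $\eps$ to absorb a loss $e^{C/\eta^2}$, and the combination of a crude increment bound with an approximately Gaussian one come from \cite{BN24,BN25}. A jump process and its Brownian limit are used for the two-frequency covariance in \cite{GS23,BN25}. Sums over paths are standard in the physics of the problem \cite{Dashen,Osn,Zhu}, and proving central limit theorems by connected diagrams is classical \cite{BM}. Our contribution is the bilinear estimate on the chaos kernel, and the treatment of all four variables through one phase function. We use no result from \cite{BN24,BN25}. The outside tools are textbook ones, chiefly the diagram formula, hypercontractivity, Donsker's theorem and Kolmogorov's criterion.

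\medskip

Section \ref{sec:main} states the results. Section \ref{sec:second} computes the kernel and the limiting covariance. Section \ref{sec:higher} bounds the other cumulants, and section \ref{sec:tight} proves tightness. The appendix checks that our formula for the covariance agrees with the one in \cite{BN25}.

\section{Main results}\label{sec:main}

\paragraph{Assumption on the medium.}
Let $\hat f(k)=\int f(x)e^{-ik\cdot x}\dd x$. We suppose that $R(x)=\int e^{ik\cdot x}\rho(k)\dd k$, where the power spectrum $\rho=(2\pi)^{-d}\hat R$ is even, nonnegative, not identically zero, and satisfies
\begin{equation}\label{eq:hyp}
 \rho\in L^2(\Rm^d),\qquad\int_{\Rm^d}(1+|k|^4)\rho(k)\,\dd k<\infty.
\end{equation}
We set $\Sigma=-\nabla^2R(0)=\int kk^\top\rho(k)\dd k$. In \cite{BN25} the covariance $R$ is smooth and belongs to $L^1\cap L^\infty$. This implies \eqref{eq:hyp}, because a smooth covariance has finite spectral moments of all orders. The further conditions imposed there (a radial majorant, integrability along lines, pointwise decay of $\hat R$) will not be needed.

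\paragraph{Convergence results.}
The next three theorems are Theorems 2.1--2.3 of \cite{BN25}, under the hypotheses above.

\begin{theorem}[Convergence of finite dimensional distributions]\label{thm:fdd}
Let $\theta_j=(h_j,x_j,\Omega_j,\kappa_j)$ for $1\leq j\leq N$. As $\eps\to0$, the vector $(\upsilon^\eps(\theta_j))_j$ converges in law, and with all its moments, to a complex Gaussian vector $(\upsilon_j)_j$ such that
\[
 \E\upsilon_j=\E\upsilon_j\upsilon_l=0,\qquad
 \E\upsilon_j\upsilon_l^*=m_{1,1}(h_j-h_l,\,x_j-x_l;\,\Omega_l-\Omega_j,\,\kappa_j-\kappa_l).
\]
\end{theorem}

To define $m_{1,1}$, let $M_{1,1}(z,r,\tau)$ be the unique tempered solution (see the appendix) of
\begin{equation}\label{eq:M}
 \partial_zM_{1,1}=\Big(\frac{i\Omega}{2\omega_0^2}\Delta_\tau+\frac i{\omega_0}\nabla_r\cdot\nabla_\tau-\frac{\omega_0^2}{8}\tau^\top\Sigma\tau\Big)M_{1,1},\qquad M_{1,1}(0,r,\tau)=|u_0(r)|^2e^{i\kappa\cdot r}.
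\end{equation}
Then
\begin{equation}\label{eq:m}
 m_{1,1}(h,\tau;\Omega,\kappa)=\Big(\frac{\omega_0}{2\pi ih}\Big)^{d/2}\int_{\Rm^d}M_{1,1}(z_0,r,\tau-\tau')e^{\frac{i\omega_0}{2h}|\tau'|^2}\dd\tau'.
\end{equation}
The Fresnel integral denotes the action of the group $e^{ih\Delta_\tau/(2\omega_0)}$, which is the identity when $h=0$.

The field \eqref{eq:field} is defined only where $z\geq0$ and $\omega\neq0$, so H\"older spaces on $\Rm^{2d+2}$ are understood locally. Let $\Theta_L=\{\theta:|h|,|\Omega|,|\kappa|\leq L\}$, with no restriction on $x$.

\begin{theorem}[Tightness and stochastic continuity]\label{thm:tight}
Let $L>0$, $n\in\mathbb N$ and $\alpha\in(0,1)$. There is a constant $C$ such that, for all small $\eps$ and all $\theta,\theta'\in\Theta_L$ with $|x-x'|\leq1$,
\begin{equation}\label{eq:tight}
 \E|\upsilon^\eps(\theta)-\upsilon^\eps(\theta')|^{2n}\leq C\big(|h-h'|^n+|x-x'|^{2n\alpha}+|\Omega-\Omega'|^{2n\alpha}+|\kappa-\kappa'|^{2n\alpha}\big).
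\end{equation}
For every closed cube $Q\subset\Rm^{2d+2}$ and every $\alpha_-\in(0,\frac12)$, the fields $\upsilon^\eps$ with $\eps$ small have versions in $C^{0,\alpha_-}(Q)$, and their laws form a tight family on that space.
\end{theorem}

\begin{theorem}[Convergence of processes]\label{thm:process}
For every such $Q$ and $\alpha_-$, the field $\upsilon^\eps$ converges in law in $C^{0,\alpha_-}(Q)$ to the Gaussian field whose finite dimensional distributions are given in Theorem \ref{thm:fdd}.
\end{theorem}

\paragraph{Speckle memory effect.}
The proof produces the covariance in spectral form. Let $\beta$ be a Brownian motion in $\Rm^d$, started at $0$, with covariance matrix $\frac{\omega_0^2}{4}\Sigma s$ at time $s$. We write $\sE$ for expectations over auxiliary processes such as $\beta$. Set
\begin{equation}\label{eq:V}
 X=r-\frac1{\omega_0}\int_0^{z_0}\beta_s\,\dd s,\qquad
 V=\Big(-\frac{|\beta_{z_0}|^2}{2\omega_0},\ \beta_{z_0},\ \frac1{2\omega_0^2}\int_0^{z_0}|\beta_s|^2\dd s,\ X\Big)\in\Rm^{2d+2}.
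\end{equation}
An application of It\^o's formula (Lemma \ref{lem:FK}) gives
\begin{equation}\label{eq:spectral}
 m_{1,1}(h,\tau;\Omega,\kappa)=\sE\big[|u_0(X)|^2e^{i(h,\tau,-\Omega,\kappa)\cdot V}\big].
\end{equation}
The limiting field is therefore stationary in $\theta$, and its spectral measure is the law of $V$ weighted by $|u_0(X)|^2$.

Memory effects express the dependence between the four components $V_1,\dots,V_4$ of $V$. For instance, $\operatorname{Cov}(|\beta_s|^2,|\beta_t|^2)$ is proportional to $(s\wedge t)^2$. Hence the variance of $hV_1-\Omega V_3$ is smallest at $h=-z_0\Omega/(3\omega_0)$, which is the chromato-axial shift of \cite{Zhu,BN25}. The closed-form evaluations of special correlations in \cite[Theorems 2.4 and 2.5]{BN25} are separate from the convergence theorem, and we do not repeat them.

\section{Chaos expansion and second-order moments}\label{sec:second}

From now on all parameters $\theta$ lie in a fixed set $\Theta_L$. We take $\eps$ so small that $\eta\leq1$, $z_0/2\leq z\leq 2z_0$ and $|\omega-\omega_0|\leq|\omega_0|/2$ on $\Theta_L$, and we put
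\[
 \delta=\eps\eta,\qquad Z=2z_0.
\]
The constants $c,C>0$ may change from line to line. They may depend on the data, on $L$, and on the exponents and orders under consideration, but not on $\eps$ or $\theta$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

\subsection{The kernel of the wavefield}

Let $\nu(\dd s,\dd k)=\rho(k)\,\dd s\,\dd k$, a finite measure on $S=[0,Z]\times\Rm^d$. A check accent denotes the reflection $(s,k)\mapsto(s,-k)$. The medium has the spectral representation
\[
 B(z,x)=\int_S\one_{s\leq z}\,e^{ik\cdot x}\,W(\dd s,\dd k),
\]
where $W$ is a centered Gaussian random measure with $W(J)^*=W(\check J)$ and $\E W(J)W(J')^*=\nu(J\cap J')$.

A \emph{configuration} $\pi$ is a finite unordered list of points of $S$, and $|\pi|$ is its length. Each point is a scattering event, with depth $s$ and momentum transfer $k$. A \emph{kernel} is a function $f(\pi)$, that is, a sequence of symmetric functions on $S^n$, $n\geq0$. In Guichardet's notation for Fock space (see \cite{Meyer}), we put
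\[
 \int f\,\dd\pi=\sum_{n\geq0}\frac1{n!}\int_{S^n}f\,\dd\nu^{\otimes n},\qquad
 [f]_q^2=\int q^{|\pi|}|f|^2\,\dd\pi\quad(q\geq1),
\]
\[
 I(f)=\sum_{n\geq0}\int_{s_1<\dots<s_n}f\;W(\dd s_1,\dd k_1)\cdots W(\dd s_n,\dd k_n).
\]
The $n$th term of $I(f)$ is $1/n!$ times a multiple Wiener-It\^o integral. Every kernel below satisfies $|f(\pi)|\leq K^{1+|\pi|}$ for some $K=K(\eps)$, so all the norms $[f]_q$ are finite. We have $\E I(f)=f(\emptyset)$, and $I(f)^*$ has kernel $f(\check\pi)^*$. The It\^o isometry and Nelson's hypercontractive inequality \cite[Chapters 5 and 7]{Janson} read
\begin{equation}\label{eq:iso}
 \E I(f)I(f')^*=\int f\,f'^*\,\dd\pi,\qquad\|I(f)\|_p\leq[f]_{p-1}\quad(p\geq2).
\end{equation}

To a configuration $\pi$ we attach the rescaled momentum path
\[
 Y_t=\eta\Big(\sk_0+\sum_{(s,k)\in\pi,\ s\leq t}k\Big),\qquad0\leq t\leq Z,
\]
and, with $z$ and $\omega$ as in \eqref{eq:field}, the phase
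\begin{equation}\label{eq:Phi}
 \Phi(h,x,\Omega,\zeta)=\Big(\frac r\delta+x\Big)\cdot(Y_Z+\delta\zeta)-\frac1{2\delta\omega}\int_0^z|Y_t+\delta\zeta|^2\,\dd t,\qquad\zeta\in\Rm^d.
\end{equation}
Finally, let $g_\theta(s)=\frac{\omega}{2\eta}\one_{s\leq z}$. Its norm in $L^2(\nu)$ is given by $\|g_\theta\|^2=\omega^2R(0)z/(4\eta^2)$.

\begin{lemma}[Chaos expansion]\label{lem:kernel}
We have $\upsilon^\eps(\theta)=I(f_\theta)$ with $f_\theta=a_\theta b_\theta$, where
\[
 a_\theta(\pi)=e^{-\|g_\theta\|^2/2}\prod_{(s,k)\in\pi}ig_\theta(s),\qquad
 b_\theta(\pi)=\int_{\Rm^d}e^{i\Phi(h,x,\Omega,\zeta)}\,\hat u_0(\zeta-\kappa)\frac{\dd\zeta}{(2\pi)^d}.
\]
\end{lemma}

\begin{proof}
Write \eqref{eq:IS} in Duhamel form and iterate. The deterministic evolution is a contraction on $L^2(\Rm^d)$, and $\E\|v\,\dd B\|_{L^2}^2=R(0)\E\|v\|_{L^2}^2\dd z$ for adapted $v$. So the resulting series converges to the solution in mean square, in $L^2(\Rm^d)$.

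The source is a superposition of plane waves with wavevectors $\sk_0+\eps\zeta$ and weights $\hat u_0(\zeta-\kappa)\dd\zeta/(2\pi)^d$. Follow one of them through a configuration $\pi$ whose depths are all at most $z$. Each point $(s,k)$ multiplies the wave by $i\omega/(2\eta)$ and adds $k$ to its wavevector. The wavevector at depth $t$ is thus $\xi_t=(Y_t+\delta\zeta)/\eta$. The deterministic evolution, followed by evaluation at $r/\eps+\eta x$, contributes the factor
\[
 \exp\Big(-\frac{\omega^2R(0)z}{8\eta^2}-\frac{i\eta}{2\eps\omega}\int_0^z|\xi_t|^2\,\dd t+i\Big(\frac r\eps+\eta x\Big)\cdot\xi_z\Big).
\]
Since $Y_z=Y_Z$ for such $\pi$, the product of all these factors is $a_\theta e^{i\Phi}$.
\end{proof}

The series $I(f_\theta)$ converges for every $\theta$, and it is this version of the solution that we evaluate at points. It is continuous in mean square by Lemma \ref{lem:incr}.

Three observations on the kernel drive the proof. First, the amplitude $a_\theta$ does not depend on the momenta, and $|b_\theta|\leq C$. For $q\geq1$, put $A_\theta=e^{(q-1)\|g_\theta\|^2/2}$. Then
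\begin{equation}\label{eq:poisson}
 A_\theta^{-2}\,q^{|\pi|}|a_\theta|^2\,\dd\pi\quad\text{is the law of a Poisson point process with intensity }qg_\theta^2\,\nu.
\end{equation}
Summing an exponential series gives $\int q^{|\pi|}a_\theta a_{\theta'}^*\,\dd\pi=A_\theta A_{\theta'}e^{-q\|g_\theta-g_{\theta'}\|^2/2}$, whence
\begin{equation}\label{eq:amp}
 [a_\theta-a_{\theta'}]_q^2\leq(A_\theta-A_{\theta'})^2+qA_\theta A_{\theta'}\|g_\theta-g_{\theta'}\|^2.
\end{equation}
From the definition of $g_\theta$,
\begin{equation}\label{eq:g}
 \|g_\theta-g_{\theta'}\|\leq C\eps|\Omega-\Omega'|+C\big(\eps|h-h'|/\eta\big)^{1/2}.
\end{equation}

Second, although $\Phi$ is large, its gradient in $(h,x,\Omega,\zeta)$ contains no large parameter. The function $\Phi$ is continuous, and except at finitely many values of $h$,
\begin{equation}\label{eq:grad}
 \nabla\Phi=\Big(-\frac{|Y_z+\delta\zeta|^2}{2\omega},\ \ Y_Z+\delta\zeta,\ \ \frac1{2\omega^2}\int_0^z|Y_t+\delta\zeta|^2\dd t,\ \ r+\delta x-\frac1\omega\int_0^z(Y_t+\delta\zeta)\dd t\Big).
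\end{equation}

Third, let $(s,k)$ and $(s',k')$ be two points of $\pi$ with $s,s'\leq z$. Expanding the square in \eqref{eq:Phi} gives
\begin{equation}\label{eq:mixed}
 \Phi=-\frac{\eta}{\eps\omega}(z-s\vee s')\,k\cdot k'+(\text{terms independent of }k')+(\text{terms independent of }k).
\end{equation}

\subsection{Limit of the two-point correlation}

\begin{proposition}\label{prop:cov}
With $X$ and $V$ as in \eqref{eq:V},
\[
 \lim_{\eps\to0}\E\,\upsilon^\eps(\theta)\upsilon^\eps(\theta')^*=\sE\big[|u_0(X)|^2e^{i(\theta-\theta')\cdot V}\big].
\]
\end{proposition}

\begin{proof}
Take $q=1$, so that $A_\theta=1$, and let $a_0$ be the amplitude at $\theta=0$. By \eqref{eq:amp} and \eqref{eq:g}, $[a_\theta-a_0]_1\to0$. Since $b_\theta$ is bounded, the isometry gives
\[
 \E\,\upsilon^\eps(\theta)\upsilon^\eps(\theta')^*=\int b_\theta b_{\theta'}^*\,|a_0|^2\,\dd\pi+o(1).
\]
Under the Poisson law $|a_0|^2\dd\pi$, the path $Y_t$ is distributed as $\eta\sk_0+\eta P((t\wedge z_0)/\eta^2)$, where $P$ is a compound Poisson process with L\'evy measure $\frac{\omega_0^2}4\rho(k)\dd k$. This process is centered, has covariance $\frac{\omega_0^2}4\Sigma$ per unit time, and does not depend on $\eps$. By Donsker's theorem for L\'evy processes with finite variance, $Y$ converges in law to the continuous process $\beta_{t\wedge z_0}$. By Skorokhod's representation theorem we may suppose, along any sequence $\eps\to0$, that the convergence is almost sure and uniform on $[0,Z]$; see \cite{Kallenberg} for both results.

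Formula \eqref{eq:grad} now shows that $\nabla\Phi\to V$ uniformly on bounded sets. Hence
\[
 \Phi(h,x,\Omega,\zeta)-\Phi(0)\to(h,x,\Omega,\zeta)\cdot V.
\]
Dominated convergence in $\zeta$ and Fourier inversion give $e^{-i\Phi(0)}b_\theta\to e^{i\theta\cdot V}u_0(X)$ almost surely. The factor $e^{-i\Phi(0)}$ cancels in $b_\theta b_{\theta'}^*$, and bounded convergence concludes the proof.
\end{proof}

\section{Cumulants and convergence of higher moments}\label{sec:higher}

\subsection{The diagram formula}

Let $f_1,\dots,f_m$ be kernels. Take one configuration $\pi_{jl}$ for each pair $j<l$, and set
\[
 \pi_j=\bigcup_{l>j}\pi_{jl}\ \cup\ \bigcup_{l<j}\check\pi_{lj}.
\]
Form the graph on $\{1,\dots,m\}$ in which $j$ and $l$ are joined when $\pi_{jl}\neq\emptyset$. The diagram formula for moments and joint cumulants (see \cite{Janson,Major,PT}) states that
\begin{equation}\label{eq:diagram}
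 \E\prod_{j=1}^mI(f_j)=\int\prod_{j=1}^mf_j(\pi_j)\prod_{j<l}\dd\pi_{jl},\qquad
 \cum\big(I(f_1),\dots,I(f_m)\big)=\int_{\rm connected}\ \prod_{j=1}^mf_j(\pi_j)\prod_{j<l}\dd\pi_{jl}.
\end{equation}
To match this with the usual statement, consider multiple integrals of orders $n_1,\dots,n_m$. The expectation of their product is a sum over the pairings of their arguments in which no two arguments of the same kernel are paired. Exactly $\prod_jn_j!/\prod_{j<l}n_{jl}!$ of these have $n_{jl}$ pairs between $j$ and $l$ for all $j<l$. Divide by $\prod_jn_j!$ and sum over the orders. The series converge by \eqref{eq:iso} on the left and absolutely on the right, which gives the first identity. The integral factorizes over the connected components of the graph, which gives the second.

\subsection{Gaussianity in all variables}

\begin{lemma}\label{lem:planch}
If $F,G$ are measurable with $|F|,|G|\leq1$, and $\lambda\in\Rm\setminus\{0\}$, then
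\[
 \Big|\iint e^{i\lambda k\cdot k'}F(k)G(k')\rho(k)\rho(k')\,\dd k\,\dd k'\Big|\leq C|\lambda|^{-1/2}.
\]
\end{lemma}

\begin{proof}
The integral equals $\int(F\rho)(k)\,\widehat{G\rho}(-\lambda k)\,\dd k$. By Cauchy-Schwarz and Plancherel, its modulus is at most $(2\pi/|\lambda|)^{d/2}\|\rho\|_{L^2}^2$. It is also at most $R(0)^2$. Use the first bound for $|\lambda|\geq1$ and the second otherwise.
\end{proof}

\begin{proposition}\label{prop:cum}
Let $m\geq3$, and let each $U_j$ be either $\upsilon^\eps(\theta_j)$ or its conjugate. Then
\begin{equation}\label{eq:cum}
 |\cum(U_1,\dots,U_m)|\leq C\eps^{1/3}.
\end{equation}
Moreover, $|\E\upsilon^\eps(\theta)|+|\E\upsilon^\eps(\theta)\upsilon^\eps(\theta')|\leq C(\eps^{1/3}+e^{-c/\eta^2})$.
\end{proposition}

\begin{proof}
In the second identity of \eqref{eq:diagram}, fix the lengths $n_{jl}=|\pi_{jl}|$. The graph is connected and has at least three vertices, so some vertex $j$ has two distinct neighbors $l$ and $l'$. Let $(s,k)$ be the first integration variable shared by $j$ and $l$, and $(s',k')$ the first one shared by $j$ and $l'$. Only the $j$th kernel depends on both.

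Write out the $\zeta$ integral in each factor $b$, and freeze all variables other than $k$ and $k'$. The product of the amplitudes is independent of $k$ and $k'$. It vanishes unless $s,s'\leq z_j$, and its modulus is at most $\prod(C/\eta^2)^{n_{jl}}$, the product being over all pairs. By \eqref{eq:mixed}, the product of the phase factors has the form
\[
 e^{i\lambda k\cdot k'}F(k)G(k'),\qquad|F|=|G|=1,\qquad|\lambda|=\frac{\eta}{\eps|\omega_j|}(z_j-s\vee s').
\]
Conjugations and reflections affect only the sign of $\lambda$. Lemma \ref{lem:planch} bounds the integral of this expression in $(k,k')$ by $C(\eps/\eta)^{1/2}(z_j-s\vee s')^{-1/2}$, which is integrable over $(s,s')\in[0,z_j]^2$. We integrate the remaining variables in absolute value, using that $\nu$ is finite and $\hat u_0\in L^1$. Summing over the lengths and applying \eqref{eq:sep}, we obtain
\[
 |\cum(U_1,\dots,U_m)|\leq C\Big(\frac\eps\eta\Big)^{1/2}\sum_{(n_{jl})}\prod_{j<l}\frac{(C/\eta^2)^{n_{jl}}}{n_{jl}!}\leq C\Big(\frac\eps\eta\Big)^{1/2}e^{C/\eta^2}\leq C\eps^{1/3}.
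\]

Since $\|g_\theta\|^2\geq c/\eta^2$, we have $|\E\upsilon^\eps(\theta)|=|f_\theta(\emptyset)|\leq Ce^{-c/\eta^2}$. It remains to consider
\[
 \E\upsilon^\eps(\theta)\upsilon^\eps(\theta')=\int f_\theta(\pi)f_{\theta'}(\check\pi)\,\dd\pi.
\]
The configurations with $|\pi|\leq1$ contribute at most $C\eta^{-2}e^{-c/\eta^2}$. If $|\pi|\geq2$, let $(s,k)$ and $(s',k')$ be the first two variables. The amplitudes force $s,s'\leq z\wedge z'$. Both kernels now contribute to the coefficient of $k\cdot k'$, and since $(-k)\cdot(-k')=k\cdot k'$, we find
\[
 \lambda=-\frac\eta\eps\Big(\frac{z-s\vee s'}{\omega}+\frac{z'-s\vee s'}{\omega'}\Big).
\]
The two terms have the same sign, so $|\lambda|\geq\frac{\eta}{\eps|\omega|}(z-s\vee s')$. The preceding estimate applies again and bounds this contribution by $C\eps^{1/3}$.
\end{proof}

In $\E\upsilon^\eps(\theta)\upsilon^\eps(\theta')^*$ the two terms of $\lambda$ have opposite signs and nearly cancel. This is why the covariance alone survives.

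\begin{proof}[Proof of Theorem \ref{thm:fdd}]
By Propositions \ref{prop:cov} and \ref{prop:cum} and formula \eqref{eq:spectral}, every joint cumulant of the $\upsilon^\eps(\theta_j)$ and their conjugates converges to the corresponding cumulant of $(\upsilon_j)_j$. Hence all joint moments converge. A Gaussian law is determined by its moments, so convergence in law follows.
\end{proof}

\section{Proof of stochastic continuity and tightness}\label{sec:tight}

One estimate covers the increments in all four variables. For $q=1$ it is uniform in $\eps$, and for $q>1$ it loses a factor that the cumulant bound will absorb.

\begin{lemma}\label{lem:incr}
For every $q\geq1$,
\[
 [f_\theta-f_{\theta'}]_q\leq Ce^{C(q-1)/\eta^2}\Big(|\theta-\theta'|+\big(\eps|h-h'|/\eta\big)^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
Write $f_\theta-f_{\theta'}=(a_\theta-a_{\theta'})b_{\theta'}+a_\theta(b_\theta-b_{\theta'})$. Since $\|g_\theta\|\leq C/\eta$, we have $A_\theta\leq e^{C(q-1)/\eta^2}$. By the mean value theorem and the inequality $t\leq e^t$,
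\[
 |A_\theta-A_{\theta'}|\leq\frac{C(q-1)}{\eta}\,e^{C(q-1)/\eta^2}\|g_\theta-g_{\theta'}\|\leq e^{2C(q-1)/\eta^2}\|g_\theta-g_{\theta'}\|.
\]
As $b_{\theta'}$ is bounded, \eqref{eq:amp} and \eqref{eq:g} give the required estimate for the first term.

For the second term, let $Y_*=\sup_t|Y_t|$. By \eqref{eq:grad}, the derivatives of $\Phi$ in $h$, $x$ and $\Omega$ are bounded by $C(1+|\zeta|^2+Y_*^2)$. The variable $\kappa$ enters $b_\theta$ only through the Schwartz function $\hat u_0(\zeta-\kappa)$. Therefore
\[
 |b_\theta-b_{\theta'}|\leq C|\theta-\theta'|\,(1+Y_*^2).
\]
Under the Poisson law \eqref{eq:poisson}, $Y$ is a martingale started at $\eta\sk_0$, because $\rho$ is even. Each coordinate of $Y_Z-Y_0$ is centered. Its second and fourth cumulants are at most $C\int|k|^2\rho\,\dd k$ and $C\eta^2\int|k|^4\rho\,\dd k$. Doob's inequality then gives $\sE Y_*^4\leq C$, so that $[a_\theta(b_\theta-b_{\theta'})]_q\leq CA_\theta|\theta-\theta'|$.
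\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Let $D=\upsilon^\eps(\theta)-\upsilon^\eps(\theta')$, $\ell=|h-h'|$ and $t=|\theta-\theta'|$, so that $\ell\leq t\leq C$. We bound $\|D\|_{2n}$ in two ways. First, hypercontractivity \eqref{eq:iso}, Lemma \ref{lem:incr} with $q=2n-1$, and \eqref{eq:sep} give
\begin{equation}\label{eq:crude}
 \|D\|_{2n}\leq C\big(\ell^{1/2}+e^{C/\eta^2}t\big).
\end{equation}
Second, expand $\E|D|^{2n}$ as a sum, over the partitions of its $2n$ factors, of products of cumulants. Cumulants of order $j=1,2$ are bounded by $\|D\|_2^j$, and $\|D\|_2\leq C(\ell^{1/2}+t)\leq C$ by Lemma \ref{lem:incr} with $q=1$. Those of higher order are $O(\eps^{1/3})$ by \eqref{eq:cum} and multilinearity. Thus $\E|D|^{2n}\leq C\|D\|_2^{2n}+C\eps^{1/3}$, and so
\begin{equation}\label{eq:fine}
 \|D\|_{2n}\leq C\big(\ell^{1/2}+t+\eps^{1/(6n)}\big).
\end{equation}
By \eqref{eq:sep}, for every $\alpha\in(0,1)$,
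\[
 \min\big\{e^{C/\eta^2}t,\ \eps^{1/(6n)}\big\}\leq\eps^{(1-\alpha)/(6n)}e^{C\alpha/\eta^2}\,t^\alpha\leq Ct^\alpha.
\]
Taking the better of \eqref{eq:crude} and \eqref{eq:fine}, we obtain $\|D\|_{2n}\leq C(\ell^{1/2}+t^\alpha)$. This gives \eqref{eq:tight} for $\alpha\geq\frac12$, since then $\ell^\alpha\leq C\ell^{1/2}$. The case $\alpha<\frac12$ follows from the case $\alpha=\frac12$, because $t$ is bounded.

In particular, $\E|D|^{2n}\leq C|\theta-\theta'|^n$ on the cube $Q$. Choose $\gamma\in(\alpha_-,\frac12)$, and then $n$ with $n>2n\gamma+2d+2$. Under this condition, Kolmogorov's criterion \cite[Section 1.4]{Kunita} provides versions whose $\gamma$-H\"older seminorms on $Q$ are bounded in $L^{2n}$, uniformly in $\eps$. Also $\|\upsilon^\eps(\theta)\|_2=[f_\theta]_1\leq C$. Since bounded subsets of $C^{0,\gamma}(Q)$ are relatively compact in $C^{0,\alpha_-}(Q)$, the laws are tight.
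\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:process}]
The laws are tight on the closure of $C^{0,\gamma}(Q)$ in $C^{0,\alpha_-}(Q)$. This is a separable Banach space whose Borel $\sigma$-algebra is generated by point evaluations. By Prokhorov's theorem, every sequence $\eps\to0$ has a subsequence along which the laws converge, and Theorem \ref{thm:fdd} identifies the limit.
\end{proof}

\appendix
\section{Appendix: the equation for the covariance}

\begin{lemma}\label{lem:FK}
Equation \eqref{eq:M} has exactly one solution that is continuous in $z\geq0$ with values in $\mathcal S'(\Rm^{2d})$. For this solution, \eqref{eq:m} coincides with \eqref{eq:spectral}.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the operator on the right of \eqref{eq:M}. For $\phi\in\mathcal S(\Rm^d)$ and $y\in\Rm^d$, put $w_s=y+\beta_s$ and
\[
 H_z(r,\tau)=\phi\Big(r-\frac1{\omega_0}\int_0^zw_s\,\dd s\Big)\exp\Big(i\tau\cdot w_z-\frac{i\Omega}{2\omega_0^2}\int_0^z|w_s|^2\dd s\Big).
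\]
By It\^o's formula,
\[
 \dd H_z=\Big(-\frac{i\Omega}{2\omega_0^2}|w_z|^2-\frac1{\omega_0}w_z\cdot\nabla_r-\frac{\omega_0^2}8\tau^\top\Sigma\tau\Big)H_z\,\dd z+iH_z\,\tau\cdot\dd\beta_z.
\]
Since $w_zH_z=-i\nabla_\tau H_z$, the drift is $\mathcal LH_z$. Hence $\sE H_z$ solves $\partial_zM=\mathcal LM$ with initial value $\phi(r)e^{iy\cdot\tau}$. The choice $y=0$, $\phi(r)=|u_0(r)|^2e^{i\kappa\cdot r}$ gives a solution of \eqref{eq:M}. The operator $e^{ih\Delta_\tau/(2\omega_0)}$ multiplies $e^{i\tau\cdot\beta_{z_0}}$ by $e^{-ih|\beta_{z_0}|^2/(2\omega_0)}$, which turns \eqref{eq:m} into \eqref{eq:spectral}.

For uniqueness, write an arbitrary Schwartz function as $\psi(r,\tau)=\int\phi(r,y)e^{iy\cdot\tau}\dd y$. Integrating the solutions above in $y$ gives a solution $\Psi$ with $\Psi(0)=\psi$. After the change of variables $y'=y+\beta_z$, it reads $\Psi(z,r,\tau)=\int\tilde\Psi(z,r,y')e^{iy'\cdot\tau}\dd y'$, where
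\[
 \tilde\Psi(z,r,y')=\sE\Big[\phi\Big(r-\frac1{\omega_0}\int_0^zw_s\,\dd s,\ w_0\Big)\exp\Big(-\frac{i\Omega}{2\omega_0^2}\int_0^z|w_s|^2\dd s\Big)\Big],\qquad w_s=y'-\beta_z+\beta_s.
\]
Each Schwartz seminorm in $(r,y')$ of the integrand grows at most polynomially in $\sup_{s\leq z}|\beta_s|$, locally uniformly in $z$. So $\Psi$ is continuous in $z$ with values in $\mathcal S$, and it is $C^1$ by the equation. The operator $\mathcal L$ equals its transpose. For any tempered solution $M$, the bilinear pairing $\langle M(z),\Psi(z_1-z)\rangle$ is therefore constant on $[0,z_1]$. Thus $M(0)$ determines $\langle M(z_1),\psi\rangle$ for every $\psi$ and every $z_1$.
\end{proof}

\end{document}
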